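\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\oc}{\mathrm{1c}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\Poi}{\mathcal{P}_0}
\newcommand{\Cl}{\mathfrak{Cl}_g}
\newcommand{\ocT}{{}^{\oc}T^*X}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title[The scattering map by time slicing]{The scattering map for the Schr\"odinger operator by time slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P=D_t+\Delta_{g(t)}+V$ agree with the free Schr\"odinger operator outside a compact subset of spacetime, with every $g(t)$ non-trapping. Hassell and Jia proved that the scattering map of $P$ is an elliptic 1-cusp Fourier integral operator of order zero. We give a short proof of their theorem that uses no calculus of Fourier integral operators. We decompose a 1-cusp cutoff into wave packets labelled by their time of arrival, and follow each packet through the perturbation with finitely many WKB steps. This gives an explicit oscillatory integral for the kernel, from which we read off the canonical relation, the order and the ellipticity.
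\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The propagator and the scattering map}
Let
\[
P=D_t+\Delta_{g(t)}+V(z,t),\qquad (z,t)\in\R^n\times\R,
\]
be the Schr\"odinger operator of a smooth family of metrics and a smooth complex potential. Laplacians are positive, and $D_t=-i\partial_t$. Write $P_0=D_t+\Delta_0$ for the free operator and $W(t)=P-P_0$. Our hypotheses are those of \cite{HJ}. The support $K$ of the coefficients of $W$ is contained in $\{|z|\le R,\ |t|\le T\}$, and for each $t$ all geodesics of $g(t)$ escape to infinity.

The solutions of the free equation are the functions
\[
\Poi(t)f(z)=(2\pi)^{-n}\int e^{-i\ell_{t,z}(Z)}f(Z)\,dZ,\qquad \ell_{t,z}(Z)=t|Z|^2-z\cdot Z.
\]
As $t\to\pm\infty$, such a solution is asymptotic to $(4\pi it)^{-n/2}e^{i|z|^2/4t}f(z/2t)$, so $f$ is its asymptotic data. A solution of $Pu=0$ is free for $t\le -T$ and for $t\ge T$. The scattering map of Gell-Redman, Gomes and Hassell \cite{GGH}, which sends the incoming data of $u$ to the outgoing data, is therefore
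\begin{equation}\label{eq:S}
S=\Poi(t_+)^{-1}\,U(t_+,t_-)\,\Poi(t_-),\qquad t_-\le -T,\quad t_+\ge T,
\end{equation}
where $U$ is the propagator of $P$.

The classical Hamiltonian is $H(t,z,\zeta)=|\zeta|^2_{g(t)}$. We label the free trajectory that passes through $z$ at time $t$ with momentum $Z$ by the covector
\[
d\ell_{t,z}(Z)=(2tZ-z)\cdot dZ\in T^*_Z\R^n,
\]
which is constant along the trajectory. A trajectory of $H$ has one label for $t\le -T$ and another for $t\ge T$. The classical scattering map $\Cl$ sends the first to the second. It extends by continuity to the 1-cusp cotangent bundle $\ocT$ of the radial compactification $X=\overline{\R^n}$; this is the map of \cite[Section~3.3]{HJ}.

Our proof rests on the following observation. A particle with momentum of size $1/h$ crosses the perturbation in time $O(h)$. On this time scale, $Pu=0$ is a semiclassical equation on a bounded interval. So if a wave packet arrives within $O(h)$ of a known time $t$, then $S$ acts on it as a product of a fixed number of WKB parametrices. A 1-cusp cutoff does not determine the arrival time so accurately. However, its kernel is an integral of such packets over the arrival time $t$ and the impact parameter $b$, because $(t,b)$ are linear coordinates for the 1-cusp frequency. We scatter each packet and then integrate in $(t,b)$.

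\subsection{Main results}
The map $\Cl$ is the identity outside the compact set
\[
\mathcal K=\{d\ell_{t,z}(Z): (z,t)\in K,\ Z\in X\}\subset\ocT
\]
of labels of free trajectories that meet the perturbation. We prove the following theorem, which is \cite[Theorem~1.1]{HJ}. The notation is recalled in Section~\ref{sec:1c}.

\begin{thm}[Hassell--Jia]\label{thm:main}
The map $S$ is an elliptic 1-cusp Fourier integral operator of order zero,
\begin{equation}\label{eq:main}
S\in I^0_{\oc-\oc}(X^2_b,\Lambda),\qquad \Lambda=\beta_b^*(\mathrm{Gr}(\Cl)').
\end{equation}
It is microlocally the identity on data that are compactly supported, or are microsupported near fibre-infinity. In detail:
\begin{enumerate}
\item[(i)] If $B$ is a 1-cusp pseudodifferential operator and $\WF'_\oc(B)\cap\mathcal K=\emptyset$, then the kernel of $SB-B$ is in $\Schw(\R^{2n})$. If $f\in\Schw'(\R^n)$ and $\WF_\oc(f)\cap\mathcal K=\emptyset$, then $Sf-f\in\Schw(\R^n)$.
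\item[(ii)] If $Q\in\Psi_\oc^{0,0}$ is classical and $\WF'_\oc(Q)$ is disjoint from fibre-infinity, then $SQ\in I^0_{\oc-\oc}(X^2_b,\Lambda)$.
\item[(iii)] If such a $Q$ is elliptic at $\rho\in{}^{\oc}T^*_{\partial X}X$, then $SQ$ is elliptic at the point of $\Lambda$ given by $(\Cl(\rho),\rho)$.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:meaning}
The amplitudes in the definition of $I^0_{\oc-\oc}$ have compact support, so even the identity belongs to this class only after a cutoff in frequency. As in \cite[Section~9.1]{HJ}, \eqref{eq:main} means that $S=SQ+(\Id-Q)$ modulo a Schwartz kernel, with $SQ\in I^0_{\oc-\oc}$, when $Q$ is as in (ii) and is microlocally the identity near $\mathcal K$. Parts (i)--(iii) correspond to Lemma~9.1 and Propositions~9.2 and~9.3 there.
\end{remark}

\subsection{Relation with previous literature}
Hassell and Jia follow the strategy of Melrose--Zworski \cite{MZ} and Vasy \cite{Vasy}. They build a symbol calculus for a class of operators that contains the microlocalized Poisson operators, construct those operators using it and the Fredholm theory of \cite{GGH}, and obtain $S$ from a clean composition theorem. The later papers \cite{Jia1,Jia2} apply the theorem to inverse problems. We know of no other proof.

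From \cite{HJ} we take the definitions, the labelling of trajectories by time and impact parameter, and the splitting $S=SQ+S(\Id-Q)$. We use none of its results. Our inputs are energy estimates, non-stationary phase, and the pseudodifferential algebra of Vasy and Zachos \cite{VZ}, which is already needed to state the theorem. We do not reprove the calculus of \cite{HJ}, its description of the Poisson operators, or the corollaries drawn there with that calculus.

The individual devices are classical. The rescaling of time by the frequency was used by Lebeau \cite{Leb} and by Burq, G\'erard and Tzvetkov \cite{BGT}. The short-time parametrix goes back to Lax \cite{Lax}; see \cite[Chapter~10]{Zw}. Products of such parametrices were studied by Fujiwara \cite{Fuj} and by Kitada and Kumano-go \cite{KK}, and their phase is the broken-trajectory generating function of Chaperon \cite{Cha}.

The closest earlier argument is that of Ingremeau \cite{Ing}. He describes the semiclassical scattering matrix by evolving a Gaussian state freely, then through the perturbation for a bounded time, then freely again; that this matrix is a Fourier integral operator had been shown by Alexandrova \cite{Ale}. States labelled by their scattering time, which see a frozen scatterer, appear in the adiabatic theory of Avron, Elgart, Graf and Sadun \cite{AEGS}. For time-independent metrics, Ito and Nakamura \cite{IN} showed that the propagator is the free one composed with a Fourier integral operator.

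\subsection{Outline of this article}
Section~\ref{sec:1c} recalls the definitions and writes a 1-cusp cutoff as an integral of wave packets. In Section~\ref{sec:packets} we scatter one packet. In Section~\ref{sec:phase} we show that the resulting phase function parametrizes $\Lambda$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The appendix contains the proofs of two standard lemmas on the propagator.

\section{1-cusp operators}\label{sec:1c}

Kernels are written $A(Z',Z)$, with $Z$ the input variable, and are taken with respect to Lebesgue measure unless another density is shown. We write
\[
x=\frac1{|Z'|},\qquad h=\frac1{|Z|},\qquad \sigma=\frac xh,\qquad \omega'=xZ',\qquad \omega=hZ,
\]
and let $y',y$ be local coordinates for $\omega',\omega\in\mathbb S^{n-1}$.

\subsection{The pseudodifferential algebra}
Near $\partial X$, the bundle $\ocT$ has the local frame $dh/h^3$, $dy_j/h$. Since $\ell_{t,z}=t/h^2-z\cdot\omega/h$, the differential $d\ell_{t,z}$ is a smooth section of $\ocT$, and it depends smoothly on $(t,z)$.

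An element of $\Psi_\oc^{m,l}$ is an ordinary pseudodifferential operator over the interior of $X$. Near $\partial X$ its kernel is, modulo $\Schw(\R^{2n})$, a finite sum of terms
\begin{equation}\label{eq:quant}
(2\pi)^{-n}\int \exp\Big(i\xi\,\frac{x-h}{x^3}+i\eta\cdot\frac{y'-y}{x}\Big)\,a(x,y',\xi,\eta)\,d\xi\,d\eta\ \frac{dh\,dy}{h^{n+2}},
\end{equation}
each multiplied by a cutoff to a neighbourhood of $\{\sigma=1,\ y'=y\}$. Here $a$ is a symbol of order $m$ in $(\xi,\eta)$ and of order $l$ in $1/x$. For a classical operator of order $(0,0)$, $a$ is smooth up to $x=0$.

We use the following properties \cite[Section~2]{VZ}. The class does not depend on the choice of $y$. It contains multiplication by polynomials and the 1-cusp vector fields, that is, the smooth sections of the dual of $\ocT$. It is closed under adjoints and products, with the usual rules for principal symbols and for $\WF'_\oc$. Finally, if $D$ is elliptic on $\WF'_\oc(B)$, the symbolic parametrix construction gives
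\begin{equation}\label{eq:parametrix}
B=GD+G',\qquad G \text{ in the algebra},\quad G'\in\Schw(\R^{2n}),
\end{equation}
with uniform bounds when $D$ varies in a compact family.

\subsection{Fourier integral operators}
The space $X^2_b$ is $X^2$ with its corner blown up, and $\beta_b$ is the blow-down map. Near the interior of the new face $\{x=0\}$ it has coordinates $(x,\sigma,\omega',\omega)$, with $0<\sigma<\infty$. The pullback of $\ocT\times\ocT$ has there the frame $dx/x^3$, $d\sigma/x^2$, $dy'_j/x$, $dy_j/x$. The Lagrangian $\Lambda$ is the closure, in this bundle, of $\{(\Cl(\rho),-\rho):\rho\in T^*\R^n\}$.

A \emph{phase function} has the form
\begin{equation}\label{eq:phaseform}
\Phi=\frac{\varphi_0(\sigma,v)}{x^2}+\frac{\varphi_1(x,\sigma,\omega',\omega,v,w)}{x},\qquad v\in\R^{k_0},\quad w\in\R^{k_1},
\end{equation}
with $\varphi_0,\varphi_1$ real and smooth. Its differential in the base variables is a section of the bundle above, smooth up to $x=0$. Its critical set is
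\[
C_\Phi=\{\partial_v(\varphi_0+x\varphi_1)=0,\ \partial_w\varphi_1=0\}.
\]
We call $\Phi$ \emph{non-degenerate} if, on $C_\Phi\cap\{x=0\}$, the differentials $d_{\sigma,v}\partial_{v_j}\varphi_0$ are linearly independent, and so are the differentials $d_{\omega',\omega,w}\partial_{w_j}\varphi_1$. It \emph{parametrizes} $\Lambda$ if $d_{Z',Z}\Phi$ maps $C_\Phi$ diffeomorphically onto an open subset of $\Lambda$. These conditions imply those of \cite[Definition~6.4]{HJ}, where the last one is imposed only at $x=0$.

\begin{defn}[{\cite[Section~7]{HJ}}]\label{def:FIO}
An operator is in $I^m_{\oc-\oc}(X_b^2,\Lambda)$ if its kernel is, modulo $\Schw(\R^{2n})$, a finite sum of terms
\begin{equation}\label{eq:FIO}
x^{-m-k_0-\frac{k_1}2+\frac{n-1}2}\int e^{i\Phi}\,a(x,\sigma,\omega',\omega,v,w)\,dv\,dw,
\end{equation}
where $\Phi$ is non-degenerate and parametrizes $\Lambda$, and $a$ is compactly supported and smooth up to $x=0$. Such a term is \emph{elliptic} at a point of $\partial\Lambda$ if $a\ne0$ at the corresponding point of $C_\Phi$.
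\end{defn}

The exponent in \cite{HJ} has $\frac{n+1}2$ in place of $\frac{n-1}2$. This is because kernels there are taken with respect to the 1-cusp half-density, which is a smooth positive multiple of $x^{-1}|dZ'dZ|^{1/2}$.

\subsection{Decomposition into wave packets}
We call an operator \emph{elementary} if, for some unit vector $e$, its kernel is
\begin{equation}\label{eq:elementary}
Q(Z',Z)=h^{-1}\int_{\R}\int_{e^\perp}e^{i\ell_{t,b}(Z')-i\ell_{t,b}(Z)}\,q(hZ';t,b,h,\omega)\,db\,dt.
\end{equation}
Here $q(\zeta;t,b,h,\omega)$ is smooth up to $h=0$ and has compact support in $\{\zeta\cdot e>0,\ \omega\cdot e>0\}$. The next lemma is Kuranishi's trick in explicit form.

\begin{lmm}\label{lem:elementary}
The map $(h,\omega,t,b)\mapsto d\ell_{t,b}(Z)$, with $b\in e^\perp$, is a chart on $\ocT$ over $\{\omega\cdot e>0\}$. Every $Q$ as in Theorem~\ref{thm:main}(ii) is a finite sum of elementary operators, modulo a Schwartz kernel. Given $\omega_0$, we can arrange that only one term is nonzero for $\omega$ near $\omega_0$, and that for this term $q(\omega_0;t,b,0,\omega_0)$ is a positive multiple of the principal symbol of $Q$ at $d\ell_{t,b}(\omega_0)$.
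\end{lmm}

\begin{proof}
On the hemisphere $\{\omega\cdot e>0\}$, take $y$ to be the projection of $\omega$ to $e^\perp$. Then
\[
d\ell_{t,b}=(-2t+h\,b\cdot y)\frac{dh}{h^3}-b\cdot\frac{dy}{h},
\]
which proves the first statement.

Split the kernel of $Q$ by a partition of unity in $\omega$ subordinate to hemispheres, with one member equal to $1$ near $\omega_0$. Modulo Schwartz kernels, each piece is \eqref{eq:quant} times cutoffs, and by the hypothesis on $\WF'_\oc(Q)$ we can take $a$ smooth and compactly supported. Direct calculation gives
\[
\ell_{t,b}(Z')-\ell_{t,b}(Z)=\xi\,\frac{x-h}{x^3}+\eta\cdot\frac{y'-y}{x},
\qquad \xi=-\sigma(1+\sigma)t+x\sigma\, b\cdot y,\quad \eta=-b.
\]
Change variables from $(\xi,\eta)$ to $(t,b)$; the Jacobian is $\sigma(1+\sigma)$. The density $h^{-n-2}dh\,dy$ equals $h^{-1}(\omega\cdot e)\,dZ$, and $(x,\sigma,\omega')$ are smooth functions of $h$ and $hZ'=\omega'/\sigma$. This gives \eqref{eq:elementary}. At $h=0$ and $hZ'=\omega$ we have $(\xi,\eta)=(-2t,-b)$, which gives the last statement.
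\end{proof}

\section{Scattering of wave packets}\label{sec:packets}

In this section and the next we fix an elementary operator $Q$. We abbreviate its amplitude to $q(\zeta)$, and all estimates are uniform in $(t,b,\omega)$. We shall compute $Sf$ for the packet
\begin{equation}\label{eq:packet}
f(Z')=e^{i\ell_{t,b}(Z')}q(hZ').
\end{equation}

\subsection{The rescaled flow}
By a \emph{$(t,h)$-trajectory} we mean a trajectory $(z(s),\zeta(s))$ of the Hamiltonian $H(t+hs,z,\zeta)$. For $h>0$, it becomes a trajectory of $H$ when we replace $s$ by the time $t+hs$ and $\zeta$ by $\zeta/h$. For $h=0$, it is a geodesic of $g(t)$.

Let $\mathcal C\subset\{\zeta\cdot e>0\}$ be a compact neighbourhood of the projection of $\supp q$ to the variables $(t,b,\zeta)$. For $(t,b,\zeta_0)\in\mathcal C$, let $(z(s),\zeta(s))$ be the $(t,h)$-trajectory that equals $(b+2s\zeta_0,\zeta_0)$ for $s\ll0$. We claim that there are $L>0$ and $h_0\in(0,1)$ such that
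\begin{equation}\label{eq:exit}
|z(\pm L)|>R,\qquad \pm z(\pm L)\cdot\zeta(\pm L)>0\qquad\text{on }\mathcal C\times[0,h_0].
\end{equation}
The conditions at $-L$ clearly hold for large $L$, and then $z(-L)=b-2L\zeta_0$. The set $\{|z|>R,\ z\cdot\zeta>0\}$ is open and invariant under the forward flow, and at $h=0$ every trajectory enters it, by non-trapping. Compactness gives a uniform $L$ at $h=0$, and continuity gives $h_0$. This is our only use of non-trapping.

The part of \eqref{eq:elementary} with $h\ge h_0/2$ is a Schwartz kernel, so from now on we assume that $q$ is supported in $h<h_0$. Since $\zeta(s)$ never vanishes, we can choose $\chi\in C_c^\infty(\R^n)$ and $\psi\in C_c^\infty(\R^n\setminus0)$ equal to $1$ near all the values of $z(s)$ and $\zeta(s)$, respectively, with $|s|\le L$. Fix $M$ with $\supp\psi\subset\{|\zeta|<M\}$.

\subsection{Standard estimates}
The two lemmas below are proved in Appendix~\ref{app}. We write $\tilde u(\zeta)=\int e^{-iz\cdot\zeta/h}u(z)\,dz$.

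\begin{lmm}\label{lem:U}
The propagator $U(t'',t')$ is continuous on $L^2$, $\Schw$ and $\Schw'$, locally uniformly in $t',t''$. If $u$ is a smooth function of time with values in $\Schw(\R^n)$, then
\begin{equation}\label{eq:Duhamel}
U(t'',t')u(t')-u(t'')=-i\int_{t'}^{t''}U(t'',r)(Pu)(r)\,dr.
\end{equation}
\end{lmm}

\begin{lmm}\label{lem:WKB}
For every small enough $\delta>0$ there are smooth functions $\phi$ (real) and $a$ of $z\in\R^n$, $|\zeta|\le M$, $h\in[0,1]$ and $t$ in a given compact interval, with the following properties.
\begin{enumerate}
\item[(a)] The map $z\mapsto\partial_\zeta\phi$ is a diffeomorphism of $\R^n$. The $(t,h)$-trajectory that starts from $(\partial_\zeta\phi,\zeta)$ at $s=0$ reaches $(z,\partial_z\phi)$ at $s=\delta$.
\item[(b)] For $|z|\ge R+1$, $\phi=z\cdot\zeta-\delta|\zeta|^2$ and $a=1$. At $h=0$, $a$ vanishes nowhere.
\item[(c)] For $\tilde u\in C_c^\infty(\{|\zeta|<M\})$ and every $k$,
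\[
\Big\|U(t+h\delta,t)u-(2\pi h)^{-n}\int e^{i\phi/h}a\,\tilde u\,d\zeta\Big\|_{L^2}\le C_kh^k\sup|\tilde u|.
\]
\item[(d)] For $h>0$, $\phi/h=\mathcal A(t+h\delta,t;z,\zeta/h)$, where the action $\mathcal A(t'',t';z,Z)$ is smooth near these points and satisfies
\[
\partial_{t''}\mathcal A=-H(t'',z,\partial_z\mathcal A),\qquad \partial_{t'}\mathcal A=H(t',\partial_Z\mathcal A,Z).
\]
\end{enumerate}
\end{lmm}

We also use non-stationary phase \cite[Theorem~7.7.1]{Hor}, in the following form. Let amplitudes $c$ be supported in a fixed compact set and bounded in $C^\infty$. Let real phases $\Psi$ depend on a parameter $\mu$, with $\Psi/\ang\mu$ bounded in $C^\infty$. Then
\begin{equation}\label{eq:NSP}
|\nabla\Psi|\gtrsim\ang\mu\ \text{ on }\supp c\quad\Longrightarrow\quad \int e^{i\Psi/h}c=O\big((h/\ang\mu)^\infty\big).
\end{equation}
Our phases are smooth up to $h=0$. So for bounded $\mu$ the lower bound follows by compactness from the absence of stationary points, and it needs a separate check only for large $\mu$.

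\subsection{Time slicing}
Fix $N$ so large that Lemma~\ref{lem:WKB} applies with $\delta=2L/N$. Put
\[
s_j=-L+j\delta,\qquad t_j=t+hs_j,\qquad 0\le j\le N,
\]
and let $\phi_j,a_j$ be the functions $\phi,a$ with $t$ replaced by $t_{j-1}$. Define
\begin{align*}
\Psi_j&=L|\zeta_0|^2-b\cdot\zeta_0+\sum_{k=1}^j\big(\phi_k(z_k,\zeta_{k-1})-z_k\cdot\zeta_k\big),\\
c_j&=q(\zeta_0)\prod_{k=1}^j a_k(z_k,\zeta_{k-1})\,\chi(z_k)\,\psi(\zeta_k),
\end{align*}
and define $u_j\in\Schw(\R^n)$ by
\begin{equation}\label{eq:uj}
\tilde u_j(\zeta_j)=(2\pi h)^{-nj}\int e^{i\Psi_j/h}c_j\,d\theta_j,\qquad \theta_j=(\zeta_0,z_1,\dots,\zeta_{j-1},z_j).
\end{equation}
For $j=0$ there is no integration, and $u_0=\Poi(t_0)f$.

With the notation $z_0=b-2L\zeta_0$, the equations $\partial_{\theta_j}\Psi_j=0$ are
\begin{equation}\label{eq:crit}
\partial_\zeta\phi_k(z_k,\zeta_{k-1})=z_{k-1},\qquad \partial_z\phi_k(z_k,\zeta_{k-1})=\zeta_k,\qquad 1\le k\le j.
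\end{equation}
By Lemma~\ref{lem:WKB}(a), they determine $z_1,\zeta_1,\dots,z_j,\zeta_j$ one after another, and their solution is
\begin{equation}\label{eq:traj}
(z_k,\zeta_k)=(z(s_k),\zeta(s_k)).
\end{equation}

\begin{prop}\label{prop:packet}
For the packet \eqref{eq:packet},
\[
Sf(Z')=e^{it_N|Z'|^2}\,\tilde u_N(hZ')+O(h^\infty)\quad\text{in }L^2(\R^n_{Z'}).
\]
\end{prop}

\begin{proof}
\emph{Crossing the perturbation.} We show that, in $L^2$,
\begin{equation}\label{eq:step}
U(t_j,t_{j-1})u_{j-1}=u_j+O(h^\infty),\qquad 1\le j\le N.
\end{equation}
By Lemma~\ref{lem:WKB}(c), the left side is $F+O(h^\infty)$, where
\[
F(z)=(2\pi h)^{-nj}\int e^{i(\Psi_{j-1}+\phi_j(z,\zeta_{j-1}))/h}\,a_j(z,\zeta_{j-1})\,c_{j-1}\,d\theta_{j-1}\,d\zeta_{j-1}.
\]
Since $u_j=\psi(hD)\chi F$, we need only justify the two cutoffs.

By \eqref{eq:traj}, the phase of $F$ is stationary only if $z=z(s_j)$, and $\chi=1$ near that point. For large $|z|$, its $\zeta_{j-1}$-derivative is $z+O(1)$. So \eqref{eq:NSP} with $\mu=z$ gives $(1-\chi)F=O(h^\infty)$ in $L^2$.

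Next, $\widetilde{\chi F}(\zeta_j)$ is the integral \eqref{eq:uj} without the factor $\psi(\zeta_j)$. Its phase is stationary only if $\zeta_j=\zeta(s_j)$, and $\psi=1$ near that point. For large $|\zeta_j|$, its $z_j$-derivative is $-\zeta_j+O(1)$. So \eqref{eq:NSP} with $\mu=\zeta_j$ gives $(1-\psi(hD))\chi F=O(h^\infty)$ in $L^2$. This proves \eqref{eq:step}.

\emph{Before and after.} Let either $j=0$ and $s\le0$, or $j=N$ and $s\ge0$. The free evolution of $u_j$ is
\[
e^{-ihs\Delta_0}u_j(z)=(2\pi h)^{-n(j+1)}\int e^{i(\Psi_j+z\cdot\zeta_j-s|\zeta_j|^2)/h}\,c_j\,d\theta_j\,d\zeta_j.
\]
The phase is stationary only if $z=z(s_j)+2s\zeta(s_j)$, and then $|z|>R$ by \eqref{eq:exit}. For $|z|\le R$ and large $|s|$, its $\zeta_j$-derivative is $-2s\zeta_j+O(1)$, and $|\zeta_j|$ is bounded below on $\supp c_j$. By \eqref{eq:NSP} with $\mu=s$, this free solution and its $z$-derivatives are $O(h^\infty)$ on $|z|\le R$, uniformly in $s$. Applying $P$ to it is the same as applying $W$, so the result is $O(h^\infty)$ in $L^2$.

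Fix $t_\pm$ in \eqref{eq:S} so that all the $t_j$ lie in $[t_-,t_+]$. Then \eqref{eq:Duhamel} gives
\[
U(t_0,t_-)\Poi(t_-)f=u_0+O(h^\infty),\qquad U(t_+,t_N)u_N=e^{-i(t_+-t_N)\Delta_0}u_N+O(h^\infty).
\]
Combining this with \eqref{eq:step} and the $L^2$ bound on $U$, we obtain $Sf=\Poi(t_N)^{-1}u_N+O(h^\infty)$. This is the assertion.
\end{proof}

\section{The phase function}\label{sec:phase}

Multiply the main term in Proposition~\ref{prop:packet} by $h^{-1}e^{-i\ell_{t,b}(Z)}$ and integrate in $(t,b)$. We obtain the kernel
\begin{equation}\label{eq:A}
A(Z',Z)=(2\pi)^{-nN}h^{-1-nN}\int e^{i\Phi}\,c_N\,dt\,db\,d\theta_N,
\end{equation}
where $\zeta_N=hZ'$ and
\[
\Phi=\frac{t(|\zeta_N|^2-1)}{h^2}+\frac{\varphi}{h},\qquad \varphi=L|\zeta_N|^2+b\cdot\omega+\Psi_N.
\]
Since $h=x/\sigma$ and $\zeta_N=\omega'/\sigma$, this phase has the form \eqref{eq:phaseform}, with
\begin{equation}\label{eq:identify}
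\varphi_0=t(1-\sigma^2),\qquad \varphi_1=\sigma\varphi,\qquad v=t,\qquad w=(b,\theta_N).
\end{equation}
We consider it on the set where $h<h_0$, $\omega\cdot e>0$, $(t,b,\zeta_0)$ is in the interior of $\mathcal C$, and all $|\zeta_j|<M$. This set contains the support of $c_N$.

\begin{prop}\label{prop:phase}
The phase function $\Phi$ is non-degenerate and parametrizes $\Lambda$. Its critical set is given by $\zeta_0=\omega$ and \eqref{eq:traj}. The point of $C_\Phi$ with parameters $(h,\omega,t,b)$ corresponds to $(\Cl(\rho),-\rho)$, where $\rho=d\ell_{t,b}(Z)$.
\end{prop}

\begin{proof}
\emph{The case $h=0$.} The critical equations are \eqref{eq:crit} with $j=N$, together with $\sigma=1$ and $\partial_b\varphi=0$. The Jacobian of \eqref{eq:crit} with respect to $(z_1,\zeta_1,\dots,z_N,\zeta_N)$ is block triangular. Its diagonal blocks $\partial_z\partial_\zeta\phi_k$ and $-\Id$ are invertible. We may therefore use \eqref{eq:crit} to eliminate these variables in favour of $\zeta_0$.

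The geodesic flow conserves energy, and both endpoints lie in the flat region, so after this elimination $1/\sigma=|\zeta_N|=|\zeta_0|$. If $\Pi$ denotes projection to $e^\perp$, the remaining equations become
\[
|\zeta_0|=1,\qquad \Pi\zeta_0=\Pi\omega.
\]
Now $(|\zeta_0|,\Pi\zeta_0)$ are coordinates on the half-space $\zeta_0\cdot e>0$. So the only solution is $\zeta_0=\omega$, and at this solution $\sigma$ and the components of $\partial_w\varphi$ have independent differentials with respect to $(\theta_N,\zeta_N)$. It follows that the differentials $d_{\omega',\theta_N}\partial_{w_j}\varphi_1$ are independent. Also $d\partial_t\varphi_0=-2\sigma\,d\sigma\neq0$. Thus $\Phi$ is non-degenerate.

\emph{The case $h>0$.} Use $Z_j=\zeta_j/h$ as integration variables in place of $\zeta_j$; this changes neither the critical set nor $d\Phi$ on it. Note that $Z_N=Z'$. By Lemma~\ref{lem:WKB}(d),
\[
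\Phi=t_N|Z'|^2-\ell_{t,b}(Z)+\ell_{t,b}(Z_0)-t_0|Z_0|^2+\sum_{j=1}^N\big(\mathcal A(t_j,t_{j-1};z_j,Z_{j-1})-z_j\cdot Z_j\big).
\]
For the moment, regard $t_0,\dots,t_N$ as independent variables. Where \eqref{eq:crit} holds, $\partial_{t_j}\Phi=0$ for every $j$. Indeed, by Lemma~\ref{lem:WKB}(d), for $0<j<N$ the two actions that contain $t_j$ contribute $-H(t_j,z_j,Z_j)$ and $+H(t_j,z_j,Z_j)$. At the ends,
\[
\partial_{t_0}\Phi=H(t_0,z_0,Z_0)-|Z_0|^2,\qquad \partial_{t_N}\Phi=|Z'|^2-H(t_N,z_N,Z'),
\]
and these vanish because $|z_0|,|z_N|>R$. So the dependence of the $t_j$ on $t$ and $Z$ can be ignored. Where \eqref{eq:crit} holds, the total differential is therefore
\[
d\Phi=(|Z_0|^2-|Z|^2)\,dt-(Z_0-Z)\cdot db+(2t_NZ'-z_N)\cdot dZ'-(2tZ-b)\cdot dZ.
\]
The first two terms vanish exactly when $Z_0=Z$, that is, when $\zeta_0=\omega$. Hence on $C_\Phi$
\begin{equation}\label{eq:dPhi}
d\Phi=d\ell_{t_N,z_N}(Z')-d\ell_{t,b}(Z).
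\end{equation}
By \eqref{eq:exit}, the trajectory \eqref{eq:traj} is free before $t_0$ and after $t_N$. Its incoming label is $\rho=d\ell_{t,b}(Z)$ and its outgoing label is $d\ell_{t_N,z_N}(Z')$. So the latter is $\Cl(\rho)$.

\emph{Conclusion.} In both cases $C_\Phi$ has the stated description, so it is a smooth manifold with boundary with coordinates $(h,\omega,t,b)$. Both sides of \eqref{eq:dPhi} are smooth up to $h=0$. By Lemma~\ref{lem:elementary}, $(h,\omega,t,b)$ are also coordinates for $\rho\in\ocT$. So $d\Phi$ embeds $C_\Phi$ as the part of $\Lambda$ that lies over an open set of $\rho$.
\end{proof}

\begin{remark}
Formula \eqref{eq:dPhi} also shows that $\Cl$ is smooth up to the boundary, and that this part of $\Lambda$ is admissible in the sense of \cite[Definition~6.2]{HJ}. It is transverse to $\{x=0\}$, and $\sigma$ is bounded above and below on it. On its boundary, the radial frequency of the left covector is $-2t$, whose differential is nonzero.
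\end{remark}

\section{The scattering map}\label{sec:proof}

\subsection{The remainder}
Proposition~\ref{prop:packet} gives only an $L^2$ estimate. Interpolation supplies the rest.

\begin{prop}\label{prop:remainder}
If $Q$ is elementary and $A$ is given by \eqref{eq:A}, then the kernel $E$ of $SQ-A$ is in $\Schw(\R^{2n})$.
\end{prop}

\begin{proof}
The kernels $Q(\cdot,Z)$ and $A(\cdot,Z)$ are smooth functions of $Z$ with values in $\Schw(\R^n)$, and each seminorm of each $Z$-derivative grows at most polynomially in $Z$. Since $S$ is continuous on $\Schw$, the same is true of $E(\cdot,Z)=S[Q(\cdot,Z)]-A(\cdot,Z)$.

By Proposition~\ref{prop:packet}, $\|E(\cdot,Z)\|_{L^2}=O(\ang Z^{-\infty})$. Hence, for every $k$,
\[
\|\ang{Z'}^kE(\cdot,Z)\|_{L^2}^2\le\|E(\cdot,Z)\|_{L^2}\,\|\ang{Z'}^{2k}E(\cdot,Z)\|_{L^2}=O(\ang Z^{-\infty}).
\]
So $E$ times any polynomial is in $L^1(\R^{2n})$, while all derivatives of $E$ are polynomially bounded. Put $\lambda=\ang{(Z',Z)}$. Integration by parts, justified by an exhausting family of cutoffs, gives
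\[
\int\lambda^k|\partial^\alpha E|^2=(-1)^{|\alpha|}\int\overline E\,\partial^\alpha(\lambda^k\partial^\alpha E)<\infty
\]
for all $k$ and $\alpha$. Thus $E\in\Schw(\R^{2n})$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By \eqref{eq:S} and \eqref{eq:Duhamel},
\[
(S-\Id)B=-i\int_{-T}^T\Poi(T)^{-1}U(T,t)\,W(t)\Poi(t)B\,dt.
\]
By Lemma~\ref{lem:U}, it suffices to show that the kernel of $W(t)\Poi(t)B$ is bounded in $\Schw(\R^{2n})$. The kernel of $D_z^\alpha\Poi(t)B$ is the complex conjugate of $(2\pi)^{-n}B^*Z^\alpha e^{i\ell_{t,z}}$. So we need these functions of $Z$ to be bounded in $\Schw(\R^n)$ for $(z,t)\in K$.

Choose finitely many real 1-cusp vector fields $Y_k$ that span at every point of $X$. The functions $Y_k\ell_{t,z}$ are smooth on $X$, so
\[
D=\sum_k(-iY_k-Y_k\ell_{t,z})^2
\]
is a 1-cusp differential operator, and it annihilates $e^{i\ell_{t,z}}$. Its principal symbol at $\rho$ is $\sum_k\ang{\rho-d\ell_{t,z},Y_k}^2$. Thus $D$ is elliptic off $\mathcal K$, and in particular on $\WF'_\oc(B^*Z^\alpha)$. Applying \eqref{eq:parametrix} to $B^*Z^\alpha$ gives $B^*Z^\alpha e^{i\ell_{t,z}}=G'e^{i\ell_{t,z}}$, which is bounded in $\Schw$ as required.

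If $\WF_\oc(f)\cap\mathcal K=\emptyset$, choose $B$ with $\WF'_\oc(B)\cap\mathcal K=\emptyset$ that is microlocally the identity near $\WF_\oc(f)$. Then $f-Bf\in\Schw$, and so $(S-\Id)f\in\Schw$. This applies when $\WF_\oc(f)$ is close to fibre-infinity, because $\mathcal K$ is compact in $\ocT$. It also applies when $f$ has compact support, because $\WF_\oc(f)$ then lies at fibre-infinity.

(ii) By Lemmas~\ref{lem:elementary} and~\ref{lem:U}, we may assume that $Q$ is elementary. By Proposition~\ref{prop:remainder}, we may replace $SQ$ by $A$. The phase of $A$ is non-degenerate and parametrizes $\Lambda$, by Proposition~\ref{prop:phase}. The amplitude $c_N$ is smooth up to $x=0$ and compactly supported, and the factor $\psi(\zeta_N)$ confines $\sigma=1/|\zeta_N|$ to a compact subset of $(0,\infty)$.

It remains to find the order. In \eqref{eq:identify} we have $k_0=1$ and $k_1=n-1+2nN$, so the exponent in \eqref{eq:FIO} is $-m-1-nN$. Since $h=x/\sigma$, comparison with \eqref{eq:A} gives $m=0$.

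(iii) Let $\rho$ lie over $\omega_0\in\partial X$, and decompose $Q$ as in the last part of Lemma~\ref{lem:elementary}. For $\omega$ near $\omega_0$, the kernel of $SQ$ is then a single integral \eqref{eq:A}, modulo $\Schw(\R^{2n})$. Write $\rho=d\ell_{t,b}(\omega_0)$. At the corresponding point of $C_\Phi$ all the cutoffs $\chi$ and $\psi$ equal $1$, so
\[
c_N=q(\omega_0;t,b,0,\omega_0)\prod_{k=1}^Na_k(z_k,\zeta_{k-1})\big|_{h=0}.
\]
The first factor is nonzero because $Q$ is elliptic at $\rho$. The others are nonzero by Lemma~\ref{lem:WKB}(b).

Finally, take $Q$ microlocally equal to the identity near $\mathcal K$. By (i), $S=SQ+(\Id-Q)$ modulo a Schwartz kernel, and with (ii) this gives \eqref{eq:main}. Near fibre-infinity $S$ is microlocally the identity, and so is elliptic. At a finite frequency $\rho$, choose $Q$ to be microlocally the identity near $\rho$ as well, and apply (iii).
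\end{proof}

\appendix

\section{Proof of results from Section~\ref{sec:packets}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
This is the energy method. The norm of $(1+\Delta_{g(t)})^ku$ in $L^2(d\mathrm{vol}_{g(t)})$ is equivalent to $\|u\|_{H^{2k}}$. Since $\Delta_{g(t)}$ is self-adjoint for this measure, the time derivative of the square of this norm is bounded by $C\|u\|_{H^{2k}}(\|u\|_{H^{2k}}+\|Pu\|_{H^{2k}})$. This gives a propagator that is bounded on every $H^{2k}$; see \cite{Kato}.

The commutator $[P,\ang z^m]$ is a first order operator whose coefficients, with all their derivatives, are $O(\ang z^{m-1})$. The same holds, uniformly in $\epsilon\in(0,1)$, for the bounded weights $\ang z^m\ang{\epsilon z}^{-m}$. Induction on $m$ now bounds $\ang z^mu$ in every $H^{2k}$, which is continuity on $\Schw$. The adjoint equation has the same form after conjugation by $\sqrt{\det g}$, and this gives continuity on $\Schw'$. Formula \eqref{eq:Duhamel} follows by differentiating $U(t'',r)u(r)$ in $r$.
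\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:WKB}]
Consider the $(t,h)$-trajectory that starts from $(z^0,\zeta)$ at $s=0$, with $|\zeta|\le M+1$. The map $z^0\mapsto z(s)$ is the identity at $s=0$, and for $0\le s\le1$ it is a translation outside a fixed compact set. If $\delta$ is small, it is therefore a diffeomorphism for $0\le s\le2\delta$, and it moves points by less than $1/2$. Using the trajectory with $z(s)=z$, define
\[
\phi^s(z,\zeta)=z^0\cdot\zeta+\int_0^sH(t+hs',z(s'),\zeta(s'))\,ds'.
\]
Since $H$ is quadratic in the momentum, the integrand equals $\zeta\cdot\dot z-H$. The first variation formula for the action then gives
\[
\partial_\zeta\phi^s=z^0,\qquad\partial_z\phi^s=\zeta(s),\qquad\partial_s\phi^s+H(t+hs,z,\partial_z\phi^s)=0.
\]
So $\phi=\phi^\delta$ satisfies (a), and the part of (b) that concerns $\phi$.

For $h>0$, undoing the rescaling gives $\phi^s/h=\mathcal A(t+hs,t;z,\zeta/h)$. Here $\mathcal A(t'',t';z,Z)$ is the same expression, formed with the trajectory of $H$ that has momentum $Z$ at time $t'$ and position $z$ at time $t''$. The first variation formula with moving endpoints gives (d).

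In the variable $s$ we have $h^2P=hD_s+h^2(\Delta_g+V)$, with $g$ and $V$ evaluated at time $t+hs$. Hence, for any amplitude $a^s$,
\[
h^2P(e^{i\phi^s/h}a^s)=e^{i\phi^s/h}\big(-ih\,\mathcal Ta^s+h^2(\Delta_g+V)a^s\big),\qquad \mathcal T=\partial_s+2\nabla_g\phi^s-\Delta_g\phi^s.
\]
Treating $h\in[0,1]$ as a smooth parameter, solve along the trajectories
\[
\mathcal Ta_{(0)}=0,\quad a_{(0)}|_{s=0}=1;\qquad \mathcal Ta_{(k)}=-i(\Delta_g+V)a_{(k-1)},\quad a_{(k)}|_{s=0}=0\quad(k\ge1).
\]
The function $a_{(0)}$ is an exponential, so it vanishes nowhere. For $|z|\ge R+1$ the trajectory has stayed in the flat region, so there $a_{(0)}=1$ and $a_{(k)}=0$ for $k\ge1$.

By Borel's lemma there is a smooth $a^s\sim\sum h^ka_{(k)}$ that equals $1$ for $s=0$ and for $|z|\ge R+1$. Then $a=a^\delta$ satisfies (b). Moreover, $P(e^{i\phi^s/h}a^s)$ is $O(h^\infty)$ and vanishes for $|z|\ge R+1$. Multiply by $(2\pi h)^{-n}\tilde u(\zeta)$, integrate in $\zeta$, and apply \eqref{eq:Duhamel} to obtain (c).
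\end{proof}

\end{document}
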